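\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}

\def\Pic{\operatorname{Pic}}
\def\Div{\operatorname{Div}}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\PP{\mathbb{P}}

\title{Hilbert schemes of curves on irregular surfaces: realization of all possible continuous systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C05; Secondary 14C20, 14K30}
\keywords{Hilbert scheme of curves, characteristic series, Picard scheme, Murphy's law}

\begin{document}

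\begin{abstract}
By a theorem of Grothendieck, the curves in an algebraic equivalence class on a smooth projective surface form the projectivization of a coherent sheaf on $\Pic^0$. We prove the converse in every birational class: for any surface $X$ and any nonzero coherent sheaf $\cF$ on $\Pic^0(X)$, the scheme $\PP(\cF)$ is a complete continuous system of curves on a blow-up of $X$. This determines how the completeness of the characteristic series can fail. In characteristic zero, a local Artinian algebra is the deformation ring of an isolated smooth curve on a surface birational to $X$ if and only if its embedding dimension is at most $h^1(\cO_X)$. Every singularity of finite type occurs, with no smooth factor, at a smooth curve on a birationally ruled surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth projective surface over an algebraically closed field $k$, and let $L$ be a line bundle on $S$. We write $\Div_L(S)$ for the open and closed subscheme of the Hilbert scheme of $S$ formed by the curves $C$ with $\cO_S(C)$ algebraically equivalent to $L$. We call it a \emph{complete continuous system}. Its tangent space at $[C]$ is $H^0(C,N_{C/S})$, and we call
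\[
 \delta(C):=h^0(C,N_{C/S})-\dim_{[C]}\Div_L(S)
\]
the \emph{deficiency} of the system at $C$. In classical language, the vanishing of $\delta(C)$ is the \emph{completeness of the characteristic series}.

Completeness for the general curve of a system was asserted by Enriques \cite{Enr04}, and attempts to prove it occupied the theory of irregular surfaces for forty years; see \cite[Section 9.1]{Kle05}. It holds for semi-regular curves in characteristic zero, by work of Severi and of Kodaira and Spencer \cite{KS59}. Zappa \cite{Zap45} showed that it is false in general, using an elliptic ruled surface; see also \cite[Lecture 22]{Mum66}. The general structure theorem that replaced it is the following.

\begin{theoremA}[Grothendieck, see {\cite[Sections 9.3 and 9.4]{Kle05}}]
There is a coherent sheaf $Q$ on $\Pic^0(S)$ such that the Abel map
\[
 \Div_L(S)\to\Pic^0(S),\qquad C\mapsto \cO_S(C)\otimes L^{-1},
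\]
is isomorphic to the projection $\PP(Q)\to\Pic^0(S)$.
\end{theoremA}

Two questions remain: for which birational classes of surfaces does completeness fail, and what can a complete continuous system look like when it does? Our main result answers both. It says that Theorem A is the only restriction, in each birational class separately.

\begin{theoremB}
Let $X$ be a smooth projective surface and $A:=\Pic^0(X)$. Let $\cF\neq0$ be a coherent sheaf on $A$, and let $z_1,\dots,z_l$ be closed points of $\PP(\cF)$. Then there are a blow-up $S\to X$ at finitely many distinct points and a line bundle $L$ on $S$ such that:
\begin{enumerate}[label=(\roman*), leftmargin=*, font=\rmfamily]
 \item $\Div_L(S)\cong\PP(\cF)$ as schemes over $\Pic^0(S)=A$;
 \item the points $z_1,\dots,z_l$ correspond to smooth irreducible curves.
\end{enumerate}
Moreover:
\begin{enumerate}[label=(\roman*), leftmargin=*, font=\rmfamily, start=3]
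 \item after replacing $\cF$ by $\cF\oplus\cG$ for a suitable locally free sheaf $\cG$, and viewing the $z_i$ in $\PP(\cF\oplus\cG)$, one can also arrange that all curves of the system are very ample;
 \item if $\operatorname{char}k=0$, then {\rm (i)} and {\rm (ii)} also hold for the pull-back of $L$ to a double cover $S'\to S$ with $K_{S'}$ ample and $\Pic^0(S')=A$.
\end{enumerate}
\end{theoremB}

The bundle $L$ has degree one on each exceptional curve. Thus the system in (i) is a complete continuous system on $X$ itself with assigned simple base points. The local consequences are as follows.

\begin{corollaryC}
Let $X$ and $A$ be as above, and put $q:=\dim A$.
\begin{enumerate}[label=(\alph*), leftmargin=*, font=\rmfamily]
 \item Every curve on a surface birational to $X$ has $\delta(C)\le h^1(\cO_X)$. For all $n\ge0$ and $0\le\delta\le h^1(\cO_X)$, some blow-up of $X$ carries an irreducible complete continuous system of dimension $n$ whose general curve is smooth, irreducible and has deficiency $\delta$. So completeness holds throughout the birational class of $X$ if and only if $H^1(X,\cO_X)=0$.
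 \item A finite local $k$-algebra $R$ is the local ring of the Hilbert scheme at an isolated smooth irreducible curve on a surface birational to $X$ if and only if $R$ is a quotient of $\cO_{A,0}$. In characteristic zero this means that $R$ has embedding dimension at most $q$.
 \item For every closed subscheme $Z\subset\mathbb{A}^q$ and every closed point $z\in Z$, the ring $\widehat{\cO}_{Z,z}$ is the completed local ring of the Hilbert scheme at a smooth irreducible curve on a blow-up of $X$. For some $N$, the ring $\widehat{\cO}_{Z,z}[[t_1,\dots,t_N]]$ occurs at a smooth very ample curve on a blow-up of $X$.
\end{enumerate}
\end{corollaryC}

For curves in projective space, the first non-reduced component was found by Mumford \cite{Mum62}, and Vakil \cite{Vak06} proved Murphy's law: all singularities defined over $\mathbb{Z}$ occur, up to smooth factors. Those results concern subvarieties of codimension at least two. Part (c), applied to $X=\Gamma\times\PP^1$ with $\Gamma$ a curve of large genus, gives Murphy's law over $k$ in codimension one. We know of no earlier converse to Theorem A.

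The construction combines two known ideas. The first is the Fourier--Mukai transform \cite{Muk81}, as used by Raynaud \cite{Ray82} to produce vector bundles on a curve all of whose twists have sections. We apply it to an arbitrary sheaf on the Picard scheme and compute the resulting scheme of sections exactly. The second is the passage from a vector bundle to a rank one sheaf by means of general sections, as in \cite{Kle69}.

Section 2 explains the motivating example and contains a lemma on the Poincar\'e bundle. Theorem B is proved in Section 3. In Section 4 we compare it with Theorem A and deduce Corollary C.

A \emph{surface} is smooth, projective and connected, and a \emph{curve} on it is a nonzero effective divisor. The characteristic is arbitrary unless specified. We denote by $\Pic^0$ the identity component of the Picard scheme. It is a projective group scheme, possibly non-reduced, with tangent space $H^1(\cO)$, and it is unchanged by blowing up a point. The scheme $\PP(\cF)=\operatorname{Proj}\operatorname{Sym}\cF$ parametrizes invertible quotients of $\cF$. We often omit pull-backs along projections from the notation.

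\section{Motivation and preliminary results}

Let $\Gamma$ be an elliptic curve and let $V$ be the non-split extension of $\cO_\Gamma$ by $\cO_\Gamma$. The unique section of $V$, up to scalars, defines a curve on $\PP(V)$ which has trivial normal bundle and does not move. Its deformation space is $\Spec k[\varepsilon]/(\varepsilon^2)$. This is the example of Severi and Zappa. The bundle $V$ is the Fourier--Mukai transform of a subscheme of length two of $\Pic^0(\Gamma)$, so the Hilbert scheme recovers that subscheme. We will show that any coherent sheaf on $\Pic^0(X)$ can be recovered in a similar way, provided it is first twisted by a sufficiently ample line bundle.

We recall the sheaf that appears in Theorem A. Let $T$ be a $k$-scheme of finite type, $u:X\times T\to T$ the projection, and $\mathcal{E}$ a locally free sheaf on $X\times T$. Put
\[
 Q_{\mathcal{E}}:=R^2u_*(\omega_X\otimes\mathcal{E}^\vee).
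\]
As a top direct image, this sheaf commutes with base change on $T$ and with tensoring by coherent sheaves on $T$. Relative duality \cite{Kle80} gives
\begin{equation}\label{eq:Q}
 \Hom(Q_{\mathcal{E}},\cN)\cong H^0(X\times T,\mathcal{E}\otimes u^*\cN),
\end{equation}
functorially in the coherent sheaf $\cN$ on $T$.

Fix a Poincar\'e bundle $\cP$ on $X\times A$, and let $P_a$ be its restriction to $X\times\{a\}$. For a vector bundle $V$ on $X$, define
\[
 Q(V):=Q_{V\otimes\cP}.
\]
This is a coherent sheaf on $A$ whose fiber at $a$ is $H^0(X,V\otimes P_a)^\vee$, and $Q(V\oplus V')=Q(V)\oplus Q(V')$. We use the same notation on other surfaces. The precise form of Theorem A is
\begin{equation}\label{eq:Div}
 \Div_L(S)\cong\PP(Q(L)),
\end{equation}
where the point given by a nonzero $s\in H^0(S,L\otimes P_a)$ corresponds to the divisor of $s$. Here $L$ is assumed not to be algebraically trivial, so that this divisor is nonempty.

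The next lemma is the analogue for $X$ of the computation of the top cohomology of the Poincar\'e bundle in \cite[Section 13]{Mum70}.

\begin{lemma}\label{lem:diag}
Let $\cP_1$ and $\cP_2$ be the two pull-backs of $\cP$ to $X\times A\times A$, let $u$ be the projection to $A\times A$, and let $\Delta\subset A\times A$ be the diagonal. Then
\[
 \mathcal{D}:=R^2u_*(\omega_X\otimes\cP_1\otimes\cP_2^{-1})\cong\cO_\Delta .
\]
\end{lemma}

\begin{proof}
We have $\mathcal{D}=Q_{\mathcal{E}}$ for $\mathcal{E}=\cP_1^{-1}\otimes\cP_2$. A nonzero section of an algebraically trivial line bundle has no zeros, since its divisor has degree zero against an ample class. Hence the fiber $H^0(X,P_a^{-1}\otimes P_b)^\vee$ of $\mathcal{D}$ at $(a,b)$ is one-dimensional if $a=b$ and zero otherwise. By base change,
\[
 \mathcal{D}|_\Delta\cong H^2(X,\omega_X)\otimes\cO_\Delta\cong\cO_\Delta .
\]
It remains to show that $\mathcal{D}$ is annihilated by the ideal of $\Delta$.

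By Nakayama's lemma, on a small open subset $U\subset A\times A$ there is an isomorphism $\mathcal{D}|_U\cong\cO_T$ with $T\subset U$ a closed subscheme. By \eqref{eq:Q}, it corresponds to a section of $\mathcal{E}$ on $X\times T$ which is nonzero on every closed fiber. This section vanishes nowhere, so $\cP_1\cong\cP_2$ on $X\times T$. By the universal property of the Picard scheme, the two projections $T\to A$ coincide. Thus $T\subset\Delta$ as schemes.
\end{proof}

\section{Projective bundles and proof of Theorem B}

\subsection{Surfaces in a projective bundle}

The following proposition reduces Theorem B to a statement about vector bundles.

\begin{prop}\label{prop:surface}
Let $V$ be a vector bundle of rank $n+1\ge2$ on $X$. Let $s_i\in H^0(X,V\otimes P_{a_i})$, for $i=1,\dots,l$ with $l\geq 1$, be nowhere vanishing sections. Then there are a blow-up $\pi:S\to X$ at distinct points and a line bundle $L$ on $S$, of degree one on each exceptional curve, such that:
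\begin{enumerate}[label=(\alph*), leftmargin=*, font=\rmfamily]
 \item $Q(L)\cong Q(V)$;
 \item each $s_i$ corresponds to a smooth irreducible curve on $S$;
 \item if $V=V'\oplus H^{\oplus3}$, where $H$ is a line bundle with $H\otimes P_a$ very ample for all $a\in A$, then $L\otimes P_a$ is very ample for all $a\in A$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y:=\PP(V)$, a smooth variety of dimension $n+2$. Choose a line bundle $M$ on $X$ such that $\cO_Y(1)\otimes M$ is very ample and
\begin{equation}\label{eq:M}
 H^0(X,M^{-1}\otimes P_a)=H^1(X,M^{-1}\otimes P_a)=0\quad\mbox{for all } a\in A.
\end{equation}
A high power of an ample bundle will do, by Serre duality and Serre vanishing for $X\times A\to A$. Let $S\subset Y$ be the intersection of $n$ general members of $|\cO_Y(1)\otimes M|$. Let $\pi:S\to X$ be the projection and $L:=\cO_Y(1)|_S$. By Bertini's theorem \cite[II.8.18 and III.7.9.1]{Har77}, $S$ is a smooth irreducible surface.

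Each scheme-theoretic fiber of $\pi$ is cut out in $\PP^n$ by $n$ linear forms, so it is a nonempty linear space. Since $S$ is an irreducible surface, the generic fiber is a rational point and all fibers of positive dimension are lines. Thus $\pi$ is birational, and it is a composition of blow-ups of points. Its fibers are irreducible, so the centers are distinct points of $X$. The exceptional curves are lines, hence $L$ has degree one on them.

(a) The Koszul resolution of $L$ on $Y$ has the terms
\[
 \textstyle\bigwedge^j\big((M^{-1})^{\oplus n}\big)\otimes\cO_Y(1-j),\qquad 0\le j\le n .
\]
For $2\le j\le n$, all direct images of these terms on $X$ vanish. So $R\pi_*L$ is represented by a complex $(M^{-1})^{\oplus n}\to V$ in degrees $-1$ and $0$. It has no cohomology in negative degree, and we obtain an exact sequence
\begin{equation}\label{eq:Bourbaki}
 0\to(M^{-1})^{\oplus n}\to V\to\pi_*L\to0 ,
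\end{equation}
whose last map is restriction of sections from $Y$ to $S$.

Let $\rho:X\times A\to A$ be the projection and let $\cN$ be coherent on $A$. The sheaf $\cP\otimes\rho^*\cN$ is flat over $X$. Therefore tensoring with it preserves the exactness of \eqref{eq:Bourbaki} and commutes with $\pi_*$. By \eqref{eq:M}, the complex $R\rho_*(M^{-1}\otimes\cP)$ is a locally free sheaf placed in degree $2$. The projection formula gives
\[
 H^j(X\times A,M^{-1}\otimes\cP\otimes\rho^*\cN)=0\quad\mbox{for } j=0,1 .
\]
It follows that
\[
 H^0(X\times A,V\otimes\cP\otimes\rho^*\cN)\cong H^0(S\times A,L\otimes\cP\otimes\rho^*\cN),
\]
functorially in $\cN$. By \eqref{eq:Q} and Yoneda's lemma, $Q(L)\cong Q(V)$.

(b) View $s_i$ as a section of $\cO_Y(1)\otimes P_{a_i}$, and let $Y_i\subset Y$ be its divisor. Under the isomorphism in (a), $s_i$ corresponds to the divisor $Y_i\cap S$. As $s_i$ vanishes nowhere on $X$, the variety $Y_i$ is a $\PP^{n-1}$-bundle over $X$. In particular it is smooth and irreducible of dimension $n+1$. Bertini's theorem, applied to the finitely many $Y_i$, shows that each $Y_i\cap S$ is a smooth irreducible curve.

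(c) The three summands $H$ give three sections of $\cO_Y(1)\otimes H^{-1}$. Their common zero locus is $\PP(V')$, which has codimension three in $Y$ and is therefore disjoint from the general $S$. They define an $X$-morphism $\varphi:S\to X\times\PP^2$. On each fiber of $\pi$, this is the projection of a linear space from a center disjoint from it, so it is a closed immersion. Since $S$ is proper over $X$, the morphism $\varphi$ is a closed immersion. Finally,
\[
 L\otimes P_a\cong\varphi^*\big((H\otimes P_a)\boxtimes\cO_{\PP^2}(1)\big),
\]
which is very ample.
\end{proof}

\subsection{Proof of Theorem B}

Fix an ample line bundle $\cO_A(1)$. We may assume that $l\ge1$. In Step I we attach a vector bundle $V$ on $X$ to the sheaf $\cF$. In Step II we show that $Q(V)$ is a twist of $\cF$ and that the nonzero sections of the twists of $V$ have no zeros. In Step III we pass from $V$ to the required surfaces.

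\subsection*{Step I: Construction of the vector bundle}

Let $p$ and $\rho$ be the projections of $X\times A$ to $X$ and $A$. Let $r_1,r_2:A\times A\to A$ be the two projections. In the notation of Lemma \ref{lem:diag}, consider the coherent sheaf
\[
 \mathcal{H}:=\omega_X\otimes\cP_1\otimes\cP_2^{-1}\otimes u^*r_1^*\cF
\]
on $X\times A\times A$. The bundle $\rho^*\cO_A(1)$ is ample relative to $p$, and $r_1^*\cO_A(1)$ is ample relative to $r_2$. By Serre's theorems we can choose $m$ so large that:
\begin{enumerate}[label=(S\arabic*), leftmargin=*]
 \item $R^ip_*(\cP\otimes\rho^*\cF(m))=0$ for $i>0$;
 \item the evaluation map $p^*p_*(\cP\otimes\rho^*\cF(m))\to\cP\otimes\rho^*\cF(m)$ is surjective;
 \item $R^ir_{2*}\big(R^ju_*\mathcal{H}\otimes r_1^*\cO_A(m)\big)=0$ for $i>0$ and $j=0,1,2$.
\end{enumerate}
Define
\[
 W:=p_*(\cP\otimes\rho^*\cF(m)),\qquad V:=W^\vee .
\]
The sheaf $\cP\otimes\rho^*\cF(m)$ is flat over $X$, whatever $\cF$ is. Together with (S1), this shows that $W$ is locally free. It is nonzero by (S2).

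\subsection*{Step II: Sections of the twists of the bundle}

\begin{lemma}\label{lem:QV}
$Q(V)\cong\cF(m)$.
\end{lemma}

\begin{proof}
Let $h:X\times A\times A\to A$ be the projection to the last factor, and put $\mathcal{H}_m:=\mathcal{H}\otimes u^*r_1^*\cO_A(m)$. We compute $R^2h_*\mathcal{H}_m$ in two ways.

First factor $h$ through the map $X\times A\times A\to X\times A$ that forgets the middle factor. By flat base change, the projection formula and (S1), the direct image of $\mathcal{H}_m$ under this map is $\omega_X\otimes W\otimes\cP^{-1}$, and its higher direct images vanish. Hence
\[
 R^2h_*\mathcal{H}_m\cong R^2\rho_*(\omega_X\otimes W\otimes\cP^{-1})=Q(V).
\]

Now write $h=r_2\circ u$. By (S3) the Leray spectral sequence degenerates, so
\[
 R^2h_*\mathcal{H}_m\cong r_{2*}\big(R^2u_*\mathcal{H}\otimes r_1^*\cO_A(m)\big).
\]
The top direct image commutes with tensoring by $r_1^*\cF$. Lemma \ref{lem:diag} therefore gives $R^2u_*\mathcal{H}\cong\cO_\Delta\otimes r_1^*\cF$, and the right-hand side is $\cF(m)$.
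\end{proof}

\begin{lemma}\label{lem:nozero}
For every $a\in A$, each nonzero section of $V\otimes P_a$ vanishes nowhere.
\end{lemma}

\begin{proof}
Let $F_a$ be the fiber of $\cF(m)$ at $a$. Restricting (S2) to $X\times\{a\}$ gives a surjection $W\to P_a\otimes_kF_a$. Composition with linear forms on $F_a$ defines a linear map
\[
 F_a^\vee\to\Hom(W,P_a)=H^0(X,V\otimes P_a).
\]
It sends each nonzero form to a surjection $W\to P_a$, that is, to a nowhere vanishing section. In particular it is injective. By Lemma \ref{lem:QV} its source and target have the same dimension, so it is bijective.
\end{proof}

\subsection*{Step III: The surfaces}

If $V$ has rank one, we replace it by $V\oplus M_0^{-1}$ with $M_0$ ample. No twist $M_0^{-1}\otimes P_a$ has a nonzero section, so $Q(M_0^{-1})=0$, and both lemmas of Step II remain true. We have
\[
 \PP(Q(V))\cong\PP(\cF(m))=\PP(\cF).
\]
Each $z_i$ is thus represented by a section $s_i\in H^0(X,V\otimes P_{a_i})$, which vanishes nowhere by Lemma \ref{lem:nozero}. Proposition \ref{prop:surface} and \eqref{eq:Div} now give (i) and (ii).

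For (iii), choose a line bundle $H$ on $X$ such that every $H\otimes P_a$ is very ample and has no higher cohomology. Then $Q(H)$ is the dual of the locally free sheaf $\rho_*(H\otimes\cP)$. Put $\cG:=Q(H)^{\oplus3}(-m)$, so that
\[
 Q(V\oplus H^{\oplus3})\cong(\cF\oplus\cG)(m).
\]
The point $z_i\in\PP(\cF)\subset\PP(\cF\oplus\cG)$ is represented by the nowhere vanishing section $(s_i,0)$. Proposition \ref{prop:surface}, applied to $V\oplus H^{\oplus3}$, gives (iii).

For (iv), assume that $\operatorname{char}k=0$. Let $S$ and $L$ be as in (i), and let $C_1,\dots,C_l$ be the curves in (ii). Choose a very ample line bundle $B$ on $S$ such that $\omega_S\otimes B$ and $B\otimes L^{-1}$ are ample. Let $\tau:S'\to S$ be the double cover branched along a smooth member of $|B^{\otimes2}|$ transversal to all the $C_i$. Then
\[
 \tau_*\cO_{S'}=\cO_S\oplus B^{-1},
\]
and $\omega_{S'}=\tau^*(\omega_S\otimes B)$ is ample.

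By Kodaira vanishing, $h^1(\cO_{S'})=h^1(\cO_S)$. For $a\neq0$ we have
\[
 H^0(S',\tau^*P_a)=H^0(S,P_a)\oplus H^0(S,P_a\otimes B^{-1})=0 .
\]
So $\tau^*:A\to\Pic^0(S')$ is an injective homomorphism of abelian varieties of the same dimension, and hence an isomorphism. No twist of $L\otimes B^{-1}$ by a $P_a$ has a nonzero section. Thus \eqref{eq:Q} yields
\[
 Q(\tau^*L)\cong Q(L)\oplus Q(L\otimes B^{-1})=Q(L),
\]
and $\Div_{\tau^*L}(S')\cong\PP(\cF)$. The point $z_i$ corresponds to $\tau^{-1}(C_i)$. This is a double cover of $C_i$ with nonempty reduced branch divisor, so it is smooth and irreducible. Theorem B is proved. \qed

\section{Consequences of Theorem A and Theorem B taken together}

The two theorems give a classification. A nonempty scheme over $A=\Pic^0(X)$ is a complete continuous system on a surface birational to $X$, with its Abel map, if and only if it is the projectivization of a coherent sheaf on $A$. In particular, taking $\cF=\cO_Z$ shows that every nonempty closed subscheme $Z\subset A$ occurs. Corollary C comes from this case and a slight extension of it.

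\begin{proof}[Proof of Corollary C]
(a) Let $C$ be a curve on a surface $S$ birational to $X$. The sequence $0\to\cO_S\to\cO_S(C)\to N_{C/S}\to0$ gives the classical inequality
\[
 h^0(N_{C/S})\le\dim|C|+h^1(\cO_S).
\]
Hence $\delta(C)\le h^1(\cO_X)$.

Conversely, $T_0A=H^1(X,\cO_X)$. For $\delta\le h^1(\cO_X)$ there is therefore a subscheme $Z\subset A$ supported at $0$ with tangent space of dimension $\delta$. For $\cF=\cO_Z^{\oplus(n+1)}$ we have $\PP(\cF)=Z\times\PP^n$. This scheme is irreducible of dimension $n$, and its tangent spaces at closed points have dimension $n+\delta$. Theorem B realizes it as a system with a smooth irreducible member, so its general member is smooth and irreducible.

(b) Suppose that $[C]$ is an isolated point of $\Div_L(S)=\PP(Q)$, lying over $a\in A$. Then $|C|$ is a point, so the fiber of $Q$ at $a$ is one-dimensional. Hence $Q$ is cyclic near $a$, and $\PP(Q)\to A$ is a closed immersion over a neighborhood of $a$. The local ring at $[C]$ is then a quotient of $\cO_{A,a}\cong\cO_{A,0}$. Conversely, a finite quotient $R$ of $\cO_{A,0}$ defines a closed subscheme $Z=\Spec R\subset A$, and we apply Theorem B to $\cO_Z$. In characteristic zero $A$ is smooth of dimension $q$, which gives the last assertion.

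(c) Translate $z$ to the origin. The scheme $A_{\mathrm{red}}$ is an abelian variety of dimension $q$. Local parameters at $0$ give an open neighborhood $U\subset A_{\mathrm{red}}$ of $0$ and an \'etale map $U\to\mathbb{A}^q$ sending $0$ to $z$. Let $Z'\subset A$ be the schematic closure of the preimage of $Z$. Then $\widehat{\cO}_{Z',0}\cong\widehat{\cO}_{Z,z}$, and the first claim follows from Theorem B with $\cF=\cO_{Z'}$.

For the second claim we use Theorem B(iii). The open subset of $\PP(\cO_{Z'}\oplus\cG)$ on which the first summand generates the tautological quotient is the total space of the vector bundle $\cG^\vee|_{Z'}$. Its zero section is $\PP(\cO_{Z'})$. Its completed local ring at the point of the zero section over $0$ is $\widehat{\cO}_{Z,z}[[t_1,\dots,t_N]]$, where $N$ is the rank of $\cG$.
\end{proof}

\begin{remark}
In characteristic zero, Theorem B{\rm (iv)} shows that the systems in Corollary C{\rm (a)}, the rings in {\rm (b)} and the rings $\widehat{\cO}_{Z,z}$ in {\rm (c)} also occur on minimal surfaces of general type with Picard variety $A$.
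\end{remark}

\begin{remark}
The classification concerns birational classes. We do not determine the systems that occur on one fixed model, and the blow-ups in Theorem B cannot be omitted. For example, a curve on a complex abelian surface is either ample or a sum of fibers of an elliptic quotient. Its complete continuous system is accordingly a projective bundle over $\Pic^0$ or a symmetric power of an elliptic curve, and so is smooth. On the blow-ups of the same surface, by contrast, every nonzero finite quotient of $\mathbb{C}[[x,y]]$ is the deformation ring of an isolated smooth curve.
\end{remark}

\end{document}
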